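\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\ld}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\iv}{^{-1}}

\title[Minimal isotopically universal varieties]
{How many minimal isotopically universal varieties of quasigroups are there?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A variety of quasigroups is isotopically universal if it contains an isotope of
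every quasigroup. The standard example is the variety of loops. In 2003, Kepka
and N\v{e}mec asked whether this example is minimal, and whether every
isotopically universal variety contains it or one of its parastrophes. We show
that the answers are yes and no, respectively. We find all minimal isotopically
universal varieties in which the isotopes can be formed with translations; they
make up three infinite families. After encoding periodic sequences in the
inverse cycles of loops, we prove that there are exactly $2^{\aleph_0}$ minimal
isotopically universal varieties.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{quasigroup} $(Q,\cdot,\ld,/)$ is a nonempty set with three binary
operations satisfying
\[
x\ld(xy)=y=x(x\ld y),\qquad (xy)/y=x=(x/y)y .
\]
It is a \emph{loop} if it has a neutral element $1$. The \emph{inverse map} of
a loop is the permutation $J$ given by $J(x)=x\ld 1$, and the orbits of $J$ are
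the \emph{inverse cycles} of the loop (cf.~\cite{Artzy}).

Quasigroups $(Q',\circ)$ and $(Q,\cdot)$ are \emph{isotopic} if there are
bijections $\alpha,\beta,\delta:Q'\to Q$ with
$\delta(x\circ y)=\alpha(x)\beta(y)$ for all $x,y\in Q'$. A variety of
quasigroups is \emph{isotopically universal} if every quasigroup is isotopic to
one of its members. Such a variety is \emph{minimal} if none of its proper
subvarieties is isotopically universal.

Every quasigroup is isotopic to a loop \cite{Albert}, and this is why so many
questions about quasigroups, latin squares and $3$-nets can be reduced to
questions about loops. Exchanging the roles of rows, columns and symbols turns
the variety of loops into its \emph{parastrophes}. Counting the variety of loops
itself, there are three of these, each defined by two of the identities
\[
x/x=y/y,\qquad x\ld x=y\ld y,\qquad xx=yy .
\]
At the conference Loops~'03, Kepka and N\v{e}mec \cite{KN} asked whether the
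reduction to loops can be improved, and whether it is essentially the only
reduction of its kind:
\begin{enumerate}
\item[(A)] Is the variety of loops a minimal isotopically universal variety?
\item[(B)] Does every isotopically universal variety contain the variety of
loops or one of its parastrophes?
\end{enumerate}

Our aims are to answer both questions and to count the minimal isotopically
universal varieties. A positive answer to both would have meant that there are
just three.

In \S\ref{sec:inverse}, we twist the multiplication of a loop by powers of $J$.
This gives three infinite families of minimal isotopically universal varieties
(Theorem \ref{thm:families}), and it follows that the answer to (A) is yes and
the answer to (B) is no (Corollary \ref{cor:answers}). No other minimal
varieties can be reached by isotopies built from translations (Theorem
\ref{thm:translations}). We then turn to arbitrary isotopies. In
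\S\ref{sec:prime}, we construct loops whose isotopes can all be controlled at
once. With their help, we show in \S\ref{sec:minimal} that within a certain
variety, every isotopically universal subvariety contains a minimal one. Our
main result, Theorem \ref{thm:main} in \S\ref{sec:sequences}, is that there are
$2^{\aleph_0}$ minimal isotopically universal varieties. Thus (B) remains false
when the three parastrophes are replaced by any countable list of isotopically
universal varieties.

We know of no earlier progress on (A) or (B). The nearest work in subject is
that of Falconer \cite{Falconer} on varieties that are closed under isotopy. Two
of our tools are adapted from well-known sources. The completion of partial
tables by adjoining new elements goes back to Bates \cite{Bates} and Evans
\cite{Evans}. Lemma \ref{lem:clauses} is an elementary relative of J\'onsson's
lemma \cite{Jonsson} and of its congruence modular version \cite{FM}, and the
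idea of converting disjunctions into identities is found in Baker \cite{Baker}.

The remainder of this introduction collects the elementary facts that we need.
See \cite{Bruck,Pf} for quasigroups and \cite{BS} for varieties. We write
$\var(\cK)$ for the variety generated by a class $\cK$. A map between
quasigroups that preserves multiplication also preserves both divisions. For
$a,b\in Q$, let $Q(a,b)$ be the loop on $Q$ with multiplication
\[
x*y=(x/a)(b\ld y)
\]
and neutral element $ba$. Every loop isotopic to $Q$ is isomorphic to some
$Q(a,b)$, and every loop isotopic to a group is isomorphic to that group
\cite{Albert,Bruck}.

Let $R$, $C$, $S$ be sets, whose elements we call \emph{rows}, \emph{columns}
and \emph{symbols}, or collectively \emph{lines}. A \emph{partial latin square}
is a set of triples in $R\times C\times S$, called \emph{cells}, any two of
which agree in at most one coordinate. A \emph{pair} consists of two lines of
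different kinds, and it is \emph{covered} if some cell contains both lines. A
line is \emph{full} if every pair containing it is covered. Suppose that there
is at least one cell and that every pair is covered. Then $R$, $C$, $S$ have the
same cardinality, and any identification of the three sets turns the cells into
the multiplication table $\{(x,y,xy)\}$ of a quasigroup.

\begin{lemma}
\label{lem:complete}
Let $P$ be an infinite set, and let $\Lambda\subseteq P\times P\times P$ be a
partial latin square in which every line is either full or lies in fewer than
$|P|$ cells. Then $\Lambda$ is contained in the table of a quasigroup on $P$.
\end{lemma}

\begin{proof}
Well-order the pairs in order type $|P|$ and treat them in turn, adding at most
one cell for each. If the current pair is not yet covered, then neither of its
lines is full in $\Lambda$. Hence each of the two lines lies in fewer than $|P|$
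of the cells obtained so far. Some line of the third kind therefore shares a
cell with neither of them, and we add the cell formed by these three lines.
\end{proof}

\begin{corollary}
\label{cor:anyJ}
Every permutation $\theta$ of an infinite set $P$ that has a fixed point is the
inverse map of a loop on $P$.
\end{corollary}

\begin{proof}
Let $1$ be a fixed point of $\theta$. Apply Lemma \ref{lem:complete} to the
cells $(x,1,x)$, $(1,x,x)$ and $(x,\theta(x),1)$, where $x\in P$. The three
lines named $1$ are full, and every other line lies in two cells.
\end{proof}

\section{Twisting by powers of the inverse map}
\label{sec:inverse}

\emph{In this section}, $i$ and $j$ are integers, $k=i-j+1$, and $F$ is the
free loop of countably infinite rank.

For a loop $L$, let $L^{i,j}$ be the quasigroup on $L$ with multiplication
\[
x\circ y=J^i(x)\,J^j(y).
\]
Let $\cL_{i,j}$ be the variety generated by all the quasigroups $L^{i,j}$. Since
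$L^{i,j}$ is isotopic to $L$, this variety is isotopically universal. Note that
\begin{equation}
\label{eqn:three}
x\circ 1=J^i(x),\qquad 1\circ x=J^j(x),\qquad x\circ J^k(x)=1 .
\end{equation}

\begin{lemma}
\label{lem:free}
The free loop $F$ has the following properties:
\begin{enumerate}
\item[(i)] $F^{i,j}$ generates $\cL_{i,j}$,
\item[(ii)] for every finite subset $A$ of $F$, some surjective endomorphism of
$F$ maps every element of $A$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operations of $F^{i,j}$ are given by loop terms. An identity of $F^{i,j}$ is
thus a loop identity that holds in $F$, and hence in every loop. This gives (i).
For (ii), the set $A$ lies in the subloop generated by finitely many free
generators. Map these to $1$, and map the remaining free generators onto the set
of all free generators.
\end{proof}

\begin{lemma}
\label{lem:form}
If $ijk=0$, then every member of $\cL_{i,j}$ has the form $L^{i,j}$ for some
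loop $L$, and $1$ is its only idempotent.
\end{lemma}

\begin{proof}
In this proof the divisions are those of $L^{i,j}$. By \eqref{eqn:three}, we
have $x\ld x=1$ if $i=0$, we have $x/x=1$ if $j=0$, and we have $x\circ x=1$ if
$k=0$. In each case $1$ is the only idempotent, and it is the constant value of
a term of $L^{i,j}$.

By \eqref{eqn:three} again, the maps $J^{\pm i}$, $J^{\pm j}$, $J^{\pm k}$ are
term operations of $L^{i,j}$. Since $k+j-i=1$, so are $J$ and $J\iv$. Hence so
are the multiplication $xy=J^{-i}(x)\circ J^{-j}(y)$ of $L$ and its two
divisions. It follows that $L$ and $L^{i,j}$ have the same subalgebras and the
same congruences. The class of all $L^{i,j}$ is therefore closed under
subquasigroups and homomorphic images. It is clearly closed under direct
products, and so it is a variety.
\end{proof}

\begin{theorem}
\label{thm:families}
The varieties $\cL_{i,j}$ with $ij(i-j+1)=0$ are pairwise distinct minimal
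isotopically universal varieties.
\end{theorem}

\begin{proof}
Let $\cV\subseteq\cL_{i,j}$ be isotopically universal. By Lemma \ref{lem:form},
$F$ is isotopic to some $L^{i,j}\in\cV$. Then $L$ is a loop isotopic to $F$, and
we may assume that $L=F(a,b)$. Let $\varphi$ be a surjective endomorphism of $F$
with $\varphi(a)=\varphi(b)=1$. Then
\[
\varphi\big((x/a)(b\ld y)\big)=\varphi(x)\varphi(y),
\]
so $\varphi$ is a loop homomorphism from $L$ onto $F$. It is therefore a
homomorphism from $L^{i,j}$ onto $F^{i,j}$, and $\cV=\cL_{i,j}$ by Lemma
\ref{lem:free}(i).

Suppose now that $\cL_{i,j}=\cL_{r,s}$, where both index pairs satisfy the
hypothesis. By Corollary \ref{cor:anyJ}, there is a loop $L$ whose inverse map
has infinite order. By Lemma \ref{lem:form}, $L^{i,j}=M^{r,s}$ for some loop $M$
on the same set. The neutral elements of $L$ and $M$ coincide, since each is the
unique idempotent of this quasigroup. By \eqref{eqn:three}, the product of
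$x\circ1$ and $1\circ y$ equals $x\circ y$ in both loops, so $L=M$. Now
\eqref{eqn:three} gives $J^i=J^r$ and $J^j=J^s$, whence $(i,j)=(r,s)$.
\end{proof}

\begin{corollary}
\label{cor:answers}
The variety of loops is a minimal isotopically universal variety. There are
infinitely many isotopically universal varieties that contain neither the
variety of loops nor any of its parastrophes.
\end{corollary}

\begin{proof}
The variety of loops is $\cL_{0,0}$. Its three parastrophes are isotopically
universal, so a minimal isotopically universal variety can contain one of them
only by being equal to it.
\end{proof}

\begin{example}
The variety $\cL_{1,0}$ is defined by the identities
\[
x/x=y/y,\qquad (x/e)\circ(x\circ e)=e,
\]
where $e$ abbreviates $x/x$. Indeed, the first identity says that $e$ is a left
neutral element. The second then says that $x\mapsto x\circ e$ is the inverse
map of the loop with multiplication $(x/e)\circ y$. When $J$ has infinite order,
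$L^{1,0}$ has no right neutral element and does not satisfy $x\circ x=y\circ y$.
Thus $\cL_{1,0}$ is a counterexample to (B) with two defining identities.
\end{example}

The remaining values of $i$ and $j$ give nothing new.

\begin{proposition}
\label{prp:all}
If $ijk\ne0$, then $\cL_{i,j}$ is the variety of all quasigroups.
\end{proposition}

\begin{proof}
Let $Q$ be a quasigroup, and choose an infinite set $Y\supseteq Q$ with
$|Y|>|Q|$. Let $P=(Y\times\Z)\cup\{e\}$, and let $\theta$ be the permutation of
$P$ that fixes $e$ and maps $(y,n)$ to $(y,n+1)$. Take the table of $Q$, placed
on $Q\times\{0\}$, together with the cells
\[
(x,e,\theta^i(x)),\qquad (e,x,\theta^j(x)),\qquad (x,\theta^k(x),e)
\qquad (x\in P).
\]
The displayed cells form a partial latin square. Since $i$, $j$, $k$ are
nonzero, each of them has at most one coordinate in $Q\times\{0\}$, so none of
them conflicts with the table of $Q$. The lines named $e$ are full, and every
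other line lies in at most $|Q|+2$ cells. By Lemma \ref{lem:complete}, all these
cells belong to the table of a quasigroup $(P,\circ)$.

Define $xy=\theta^{-i}(x)\circ\theta^{-j}(y)$. This is a loop $L$ with neutral
element $e$. Since $k-i=1-j$, we have $x\,\theta(x)=e$, and so $J=\theta$. Thus
$(P,\circ)=L^{i,j}$, and $Q$ embeds in it.
\end{proof}

The \emph{translations} of a quasigroup $Q$ are the permutations
$x\mapsto ax$, $x\mapsto xa$ and $x\mapsto x\ld a$, where $a\in Q$. We say that
a variety $\cV$ is \emph{universal by translations} if for every quasigroup $Q$
there are $\alpha$, $\beta$ in the group generated by the translations such that
$Q$, with the multiplication $\alpha(x)\beta(y)$, belongs to $\cV$. The isotopes
$Q(a,b)$ show that the variety of loops has this property.

\begin{theorem}
\label{thm:translations}
A variety of quasigroups is universal by translations if and only if it contains
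some $\cL_{i,j}$ with $ij(i-j+1)=0$.
\end{theorem}

\begin{proof}
The inverse map of $Q(a,b)$ is $x\mapsto b\big((x/a)\ld(ba)\big)$, which lies in
the group generated by the translations of $Q$. Hence every $\cL_{i,j}$ is
universal by translations.

Conversely, let $\cV$ be universal by translations, and choose $\alpha$, $\beta$
for the free loop $F$. Write them as words in translations and their inverses.
Let $\varphi$ be a surjective endomorphism of $F$ that maps to $1$ the finitely
many elements $a$ occurring in these words. For each such $a$, we have
\[
\varphi(ax)=\varphi(xa)=\varphi(x),\qquad \varphi(x\ld a)=J(\varphi(x)).
\]
Thus $\varphi\alpha=J^i\varphi$ and $\varphi\beta=J^j\varphi$ for some integers
$i$, $j$. So $F^{i,j}$ is a homomorphic image of a member of $\cV$, and
$\cL_{i,j}\subseteq\cV$. If $ijk\neq0$, then $\cV$ contains $\cL_{0,0}$ by
Proposition \ref{prp:all}.
\end{proof}

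\section{Marked loops and prime loops}
\label{sec:prime}

A \emph{marking} of a loop $L$ is a permutation $\gamma$ of $L$ with
$\gamma(1)=1$. We regard the \emph{marked loop} $(L,\gamma)$ as a loop with two
additional unary operations $\gamma$ and $\gamma\iv$.

A marked loop gives a quasigroup with multiplication $x\circ y=\gamma(x)y$ and
left neutral element $1$. Conversely, let $(Q,\circ)$ be a quasigroup with a
left neutral element $e=x/x$. Then the formulas
\[
\gamma(x)=x\circ e,\qquad xy=(x/e)\circ y
\]
define a marked loop. These constructions are mutually inverse and are given by
terms. We may therefore identify varieties of marked loops with varieties of
quasigroups satisfying $x/x=y/y$, and \emph{we do so from now on}. A variety of
marked loops is isotopically universal if and only if every loop is isotopic to
the underlying loop of one of its members.

By a \emph{clause} we mean a universally quantified disjunction
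\[
s_1=t_1\ \vee\ \cdots\ \vee\ s_n=t_n
\]
of equations between terms of marked loops. Clauses pass to subalgebras, but in
general they do not pass from $\cK$ to $\var(\cK)$. They do pass to those
members of $\var(\cK)$ that are sufficiently nonassociative. In this paper, a
loop or a marked loop is called \emph{prime} if for all $u\ne1$ and $v\ne1$
there is an element $z$ with $u(vz)\ne(uv)z$.

\begin{lemma}
\label{lem:clauses}
A clause that holds in a class $\cK$ of marked loops holds in every prime member
of $\var(\cK)$.
\end{lemma}

\begin{proof}
Let $[u,v,z]=(u(vz))\ld((uv)z)$, and note that $[u,v,z]=1$ whenever $u=1$ or
$v=1$. Given a clause as above, put $p_r=s_r\ld t_r$, so that $s_r=t_r$ is
equivalent to $p_r=1$. Using new variables $z_2,\dots,z_n$, define
\[
w_1=p_1,\qquad w_r=[w_{r-1},p_r,z_r]\quad(2\le r\le n).
\]
If some $p_r$ takes the value $1$, then so does $w_n$. Hence $w_n=1$ is an
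identity of $\cK$, and therefore of $\var(\cK)$.

Suppose that the clause fails in a prime marked loop. Assign its variables so
that $p_r\ne1$ for every $r$. We can then choose $z_2,\dots,z_n$ in succession
so that $w_r\ne1$ for every $r$. Thus this marked loop is not in $\var(\cK)$.
\end{proof}

We have no say in which isotope of a given loop lies in an isotopically
universal variety. The next result makes this harmless.

\begin{proposition}
\label{prp:witness}
For every loop $L$ there is a quasigroup $Q$ such that every loop isotopic to
$Q$ is prime and has a subloop isomorphic to $L$.
\end{proposition}

\begin{proof}
We construct partial latin squares
$\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ on increasing sets of lines. Let
$\Lambda_0$ consist of a single cell and its three lines. Call the lines of
$\Lambda_n$ \emph{old}. To obtain $\Lambda_{n+1}$, make all of the following
additions, using different new lines for different additions.
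\begin{enumerate}
\item[(a)] For each uncovered pair of old lines, add a cell consisting of that
pair and a new line.
\item[(b)] For each cell of $\Lambda_n$, add a copy of the table of $L$ in which
$(1,1,1)$ is identified with that cell and all other lines are new.
\item[(c)] For all old rows $r_0,r_1,r_2,r_3$ with $r_1\ne r_0$ and
$r_2\ne r_0$, take new columns $c,c'$ and new symbols $s,s',s''$, and add the
cells
\[
(r_2,c,s),\qquad (r_0,c',s),\qquad (r_1,c',s').
\]
If $r_3\ne r_2$, add $(r_3,c,s'')$ as well.
\end{enumerate}
The cells of any one addition form a partial latin square. Every new cell in (b)
or (c) contains at most one old line, and the cells in (a) cover distinct pairs
of old lines that were not covered before. Hence $\Lambda_{n+1}$ is a partial
latin square. By (a), every pair is covered in $\bigcup_n\Lambda_n$, so we may
regard this union as the table of a quasigroup $Q$.

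Consider a loop $Q(a,b)$, with multiplication $*$. By (b), the table of $Q$
contains a copy of the table of $L$ in which $(1,1,1)$ is the cell $(b,a,ba)$.
If $x$ and $y$ are symbols of this copy, then $x/a$ is the row corresponding to
$x$, and $b\ld y$ is the column corresponding to $y$. So the symbols of the copy
form a subloop of $Q(a,b)$ isomorphic to $L$.

Write $\lambda_r(y)=ry$. Suppose that $u$ and $v$ differ from $ba$ and that
$u*(v*z)=(u*v)*z$ for all $z$. Put $r_0=b$, $r_1=u/a$, $r_2=v/a$ and
$r_3=(u*v)/a$. Then $r_1\ne r_0$, $r_2\ne r_0$, and
\[
\lambda_{r_1}\lambda_{r_0}\iv\lambda_{r_2}=\lambda_{r_3}.
\]
Evaluate both sides at a column $c$ provided by (c) for these four rows. The
left side gives $s'$, while the right side gives $s$ or $s''$. This
contradiction shows that $Q(a,b)$ is prime.
\end{proof}

\section{Existence of minimal subvarieties}
\label{sec:minimal}

To find minimal varieties by Zorn's lemma, we need intersections of chains to
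remain isotopically universal. A finite quasigroup causes no trouble here,
because it has only finitely many isotopes up to isomorphism. Finite quasigroups
do not suffice to test isotopic universality, however.

\begin{example}
Let $\sigma(x)=xx$, and consider the variety of marked loops satisfying
$\sigma\gamma\sigma(x)=\sigma(x)$. In a finite loop, choose a square root
$\gamma(y)$ of each square $y$, with $\gamma(1)=1$, and extend this injective
partial map to a permutation. This shows that the variety contains an isotope of
every finite quasigroup. It contains no isotope of the infinite cyclic group.
Indeed, $\sigma$ is injective in that group, so the identity would force
$\sigma=\gamma\iv$, whereas $\sigma$ is not surjective.
\end{example}

We obtain compactness by allowing only finitely many values for each
$\gamma(x)$. A marking is \emph{short} if it satisfies the two clauses
\begin{equation}
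\label{eqn:short}
\gamma^2(x)=x,\qquad\quad
\gamma(x)=J\iv(x)\ \vee\ \gamma(x)=x\ \vee\ \gamma(x)=J(x).
\end{equation}
Let $\cS$ be the variety generated by all loops with short markings.

\begin{lemma}
\label{lem:every}
Let $\cV\subseteq\cS$ be an isotopically universal variety. Then every loop $L$
has a short marking $\gamma$ such that $(L,\gamma)$ embeds in a prime member of
$\cV$.
\end{lemma}

\begin{proof}
Take $Q$ as in Proposition \ref{prp:witness}, and let $(M,\gamma)\in\cV$ be such
that $M$ is isotopic to $Q$. Then $M$ is prime, and we may assume that $L$ is a
subloop of $M$. By Lemma \ref{lem:clauses}, $\gamma$ is short. Since $L$ is
closed under $J$ and $J\iv$, it is closed under $\gamma=\gamma\iv$.
\end{proof}

\begin{theorem}
\label{thm:zorn}
Every isotopically universal subvariety of $\cS$ contains a minimal isotopically
universal variety.
\end{theorem}

\begin{proof}
By Zorn's lemma, it is enough to show that the intersection of a nonempty chain
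$(\cV_t)$ of isotopically universal subvarieties of $\cS$ is isotopically
universal.

Fix a loop $L$, and consider the product of finite discrete spaces
\[
\Omega=\prod_{x\in L}\{J\iv(x),\,x,\,J(x)\}.
\]
This is a compact space whose points are maps $\gamma:L\to L$ fixing $1$. Given
$\gamma\in\Omega$, evaluate terms of marked loops in $L$ by interpreting both
unary operation symbols as $\gamma$. For a fixed term and a fixed assignment of
its variables, the evaluation consults only finitely many values of $\gamma$.
The result is therefore a locally constant function of $\gamma$. Consequently,
each identity defines a closed subset of $\Omega$, and the set
\[
\Omega_t=\{\gamma\in\Omega \mid \gamma^2=1\text{ and }(L,\gamma)\in\cV_t\}
\]
is closed. By Lemma \ref{lem:every}, it is nonempty.

The sets $\Omega_t$ form a chain, so they have a common point $\gamma$. Then
$(L,\gamma)$ lies in $\bigcap_t\cV_t$. Since $L$ was arbitrary, this
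intersection is isotopically universal.
\end{proof}

\section{Constructions based on periodic sequences}
\label{sec:sequences}

Let $\gamma$ be a short marking of a loop, and let $x$ be an element with
$J^2(x)\ne x$. Then $J^{n-1}(x)$, $J^n(x)$, $J^{n+1}(x)$ are distinct for every
$n\in\Z$. Hence there is a unique sequence $c_x\in\{-1,0,1\}^{\Z}$ such that
\begin{equation}
\label{eqn:code}
\gamma(J^n(x))=J^{n+c_x(n)}(x)\qquad(n\in\Z).
\end{equation}
We call $c_x$ the \emph{code} of $x$. The codes of the other elements of the
same inverse cycle are the shifts of $c_x$.

Let $T$ be any set of primes greater than $3$. For each prime $p$, let
$d_{p,T}\in\{-1,0,1\}^{\Z}$ be the sequence obtained by repeating the following
block of length $p$:
\[
\begin{array}{ll}
(1,-1) & \text{if } p=2,\\[2pt]
(0,\,1,-1,\dots,1,-1) & \text{if $p$ is odd and } p\notin T,\\[2pt]
(0,0,0,\,1,-1,\dots,1,-1) & \text{if } p\in T.
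\end{array}
\]
None of these sequences is constant. For each of them, the map
$n\mapsto n+d_{p,T}(n)$ is an involution of $\Z$ that commutes with translation
by $p$.

Let $X_T$ be the closure, in the product topology, of the set of all shifts of
all the sequences $d_{p,T}$. Let $\cK_T$ be the class of loops with a short
marking such that $c_x\in X_T$ whenever $J^2(x)\ne x$. Finally, let
$\cV_T=\var(\cK_T)$, a subvariety of $\cS$.

\begin{lemma}
\label{lem:universal}
The variety $\cV_T$ is isotopically universal.
\end{lemma}

\begin{proof}
Given a loop $L$, we define $\gamma$ on one inverse cycle at a time. On a cycle
of length $1$, and in particular on $\{1\}$, let $\gamma$ be the identity. For a
cycle of finite length $m>1$, choose a prime $p$ dividing $m$. For an infinite
cycle, take $p=2$. Choose an element $x$ of the cycle, and put
\[
\gamma(J^n(x))=J^{n+d_{p,T}(n)}(x).
\]
This is well defined because $p$ divides $m$ in the finite case, and it is an
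involution of the cycle. The resulting marking is short, and every code is a
shift of some $d_{p,T}$. Thus $(L,\gamma)\in\cK_T$.
\end{proof}

\begin{lemma}
\label{lem:back}
Every subalgebra of a prime member of $\cV_T$ belongs to $\cK_T$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clauses}, and since clauses pass to subalgebras, it is enough
to show that $\cK_T$ is defined by clauses. For $N\ge0$, let $W_N$ be the finite
set of restrictions of members of $X_T$ to $\{-N,\dots,N\}$. As $X_T$ is closed,
a sequence lies in $X_T$ if and only if its restriction lies in $W_N$ for every
$N$. Hence $\cK_T$ is defined by \eqref{eqn:short} together with the universally
quantified formulas
\[
J^2(x)=x\ \ \vee\ \bigvee_{w\in W_N}\ \bigwedge_{|n|\le N}
\gamma(J^n(x))=J^{n+w(n)}(x)\qquad(N\ge0).
\]
By the distributive law, each of these is equivalent to finitely many clauses.
\end{proof}

\begin{lemma}
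\label{lem:periodic}
Let $p$ be a prime. If $c\in X_T$ has a zero entry and satisfies $c(n+p)=c(n)$
for all $n$, then $c$ is a shift of $d_{p,T}$.
\end{lemma}

\begin{proof}
Write $c$ as the limit of a sequence whose $r$th term is a shift of $d_{q_r,T}$.
Passing to a subsequence, we may assume that the primes $q_r$ either tend to
infinity or are all equal.

Any $q$ consecutive entries of $d_{q,T}$ include at most three zeros. If
$q_r\to\infty$, it follows that $c$ has at most three zeros altogether. This is
impossible for a periodic sequence with a zero entry.

Thus all $q_r$ equal one prime $q$. Since $d_{q,T}$ has only finitely many
shifts, $c$ is one of them. So $c$ is a nonconstant sequence with periods $p$
and $q$, and therefore $q=p$.
\end{proof}

\begin{proposition}
\label{prp:apart}
If $T\ne U$, then $\cV_T\cap\cV_U$ is not isotopically universal.
\end{proposition}

\begin{proof}
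We may assume that there is a prime $p\in T$ with $p\notin U$. By Corollary
\ref{cor:anyJ}, some loop $L$ has an inverse cycle of length $p$. Let $x$ be an
element of this cycle.

Suppose that $\cV_T\cap\cV_U$ is isotopically universal. By Lemma
\ref{lem:every}, $L$ has a short marking $\gamma$ such that $(L,\gamma)$ embeds
in a prime member of $\cV_T\cap\cV_U$. By Lemma \ref{lem:back}, $(L,\gamma)$
belongs to both $\cK_T$ and $\cK_U$, and so $c_x\in X_T\cap X_U$.

The code $c_x$ has period $p$. Since $\gamma^2=1$ and $\gamma$ permutes the
cycle of $x$, which has odd length, $\gamma$ fixes an element of this cycle.
Hence $c_x$ has a zero entry. By Lemma \ref{lem:periodic}, $c_x$ is a shift of
both $d_{p,T}$ and $d_{p,U}$. But the first of these has three zeros in each
period, and the second has only one.
\end{proof}

\begin{theorem}
\label{thm:main}
There are exactly $2^{\aleph_0}$ minimal isotopically universal varieties of
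quasigroups. Already $2^{\aleph_0}$ of them consist of quasigroups with a left
neutral element.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:universal} and Theorem \ref{thm:zorn}, each $\cV_T$ contains a
minimal isotopically universal variety, and this variety satisfies $x/x=y/y$. By
Proposition \ref{prp:apart}, different sets $T$ give different minimal
varieties, and there are $2^{\aleph_0}$ choices of $T$. On the other hand, there
are only countably many quasigroup identities, and hence at most $2^{\aleph_0}$
varieties.
\end{proof}

\begin{corollary}
Given fewer than $2^{\aleph_0}$ isotopically universal varieties, there is an
isotopically universal variety that contains none of them.
\end{corollary}

\begin{proof}
Take a minimal isotopically universal variety that is not among those given.
\end{proof}

\begin{corollary}
All but countably many minimal isotopically universal varieties are neither
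finitely based nor universal by translations.
\end{corollary}

\begin{proof}
There are only countably many finitely based varieties. By Theorem
\ref{thm:translations}, a minimal variety that is universal by translations is
one of the $\cL_{i,j}$.
\end{proof}

The proof of Theorem \ref{thm:zorn} depends on the compactness of $\Omega$, and
it does not apply to arbitrary varieties. We leave the following open.

\begin{problem}
Does every isotopically universal variety of quasigroups contain a minimal one?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Albert}
A.~A.~Albert, Quasigroups.~I,
\textit{Trans. Amer. Math. Soc.} \textbf{54} (1943), 507--519.

\bibitem{Artzy}
R.~Artzy, On loops with a special property,
\textit{Proc. Amer. Math. Soc.} \textbf{6} (1955), 448--453.

\bibitem{Baker}
K.~A.~Baker, Primitive satisfaction and equational problems for lattices and
other algebras, \textit{Trans. Amer. Math. Soc.} \textbf{190} (1974), 125--150.

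\bibitem{Bates}
G.~E.~Bates, Free loops and nets and their generalizations,
\textit{Amer. J. Math.} \textbf{69} (1947), 499--550.

\bibitem{Bruck}
R.~H.~Bruck, \textit{A Survey of Binary Systems}, Springer, Berlin, 1958.

\bibitem{BS}
S.~Burris and H.~P.~Sankappanavar, \textit{A Course in Universal Algebra},
Graduate Texts in Mathematics \textbf{78}, Springer, New York, 1981.

\bibitem{Evans}
T.~Evans, On multiplicative systems defined by generators and relations.~I.
Normal form theorems,
\textit{Proc. Cambridge Philos. Soc.} \textbf{47} (1951), 637--649.

\bibitem{Falconer}
E.~Falconer, Isotopy invariants in quasigroups,
\textit{Trans. Amer. Math. Soc.} \textbf{151} (1970), 511--526.

\bibitem{FM}
R.~Freese and R.~McKenzie, \textit{Commutator Theory for Congruence Modular
Varieties}, London Math. Soc. Lecture Note Series \textbf{125}, Cambridge
University Press, Cambridge, 1987.

\bibitem{Jonsson}
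B.~J\'onsson, Algebras whose congruence lattices are distributive,
\textit{Math. Scand.} \textbf{21} (1967), 110--121.

\bibitem{KN}
T.~Kepka and P.~N\v{e}mec, Minimal isotopically universal varieties of
quasigroups, problem posed at Loops~'03, Prague, 2003; recorded in the online
\textit{List of problems in loop theory and quasigroup theory}.

\bibitem{Pf}
H.~O.~Pflugfelder, \textit{Quasigroups and Loops: Introduction}, Heldermann,
Berlin, 1990.

\end{thebibliography}

\end{document}
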